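\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\E{\mathbb E}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\TT{\overline{\mathbb T}}
\def\PP{\mathcal P}
\def\CC{\mathcal C}
\def\NN{\mathcal N}
\def\FF{\mathcal F}
\def\Var{\mathsf{Var}}
\def\Cov{\mathsf{Cov}}
\def\low{\mathsf{low}}
\def\dW{d_{\mathsf W}}
\def\g{\gamma}
\def\one{\mathbf 1}
\def\dd{\,\mathrm d}
\def\bp{{\bm p}}
\def\bq{{\bm q}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title[A first-moment proof of normal approximation]{A first-moment proof of normal approximation for subgraph counts in age-dependent random connection models}
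\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirsch, Lachi\`eze-Rey and Owada proved central limit theorems for clique counts and for subtree counts in the \emph{age-dependent random connection model}. We derive both from one short argument. An induction that removes the oldest vertex bounds the expected number of copies of any connected subgraph. Once the largest hubs are discarded, Stein's method requires nothing but these expectations. The argument covers every connected acyclic directed graph with $\ell$ sources when $\g<1/(2\ell)$, and it gives a rate of convergence for subtrees as well. We also reprove the rate of convergence of the clique covariances, and show that at one value of $\g$ it must be corrected by a logarithm.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Weighted random connection models combine power-law degrees with the clustering induced by an ambient space. A standard example is the \emph{age-dependent random connection model (ADRCM)} of Gracar, Grauer, L\"uchtrath and M\"orters \cite{gglm}. Each vertex has a location and a birth time $u\in(0,1]$, and its expected degree is of order $u^{-\g}$. Old vertices are therefore hubs, and the number of subgraphs through a typical vertex has only finitely many moments.

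The fluctuations of subgraph counts depend on how many moments there are. Hirsch and Juh\'asz \cite{hj} showed that the edge count has a normal limit for $\g<1/2$ and a stable limit for $\g>1/2$. Hirsch and Owada \cite{ho} found stable limits for cliques and for a class of trees. The Gaussian regime was treated by Hirsch, Lachi\`eze-Rey and Owada \cite{hlo}. They proved a quantitative multivariate central limit theorem (CLT) for cliques when $\g<1/2$, and a qualitative CLT for trees with $\ell$ leaves when $\g<1/(2\ell)$.

Near these thresholds fourth moments are infinite, and \cite{hlo} overcomes this in two unrelated ways. For cliques, it uses Trauthwein's second-order $p$-Poincar\'e inequalities \cite{tr1,tr2}, which call for fractional moments of first- and second-order difference operators. For trees, it uses positive association and a blocking argument, which call for a decay rate of spatial covariances. That rate comes from a long case analysis of pairs of intersecting trees. We know of no other proof of the two theorems. Among later general results, the localization theorem of \cite{ty} assumes fifth moments, and the application to subgraph counts in \cite{cxy} concerns a different connection rule.

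This paper proves both theorems by one elementary argument with three steps.
\begin{enumerate}
\item Call a vertex of a directed graph a \emph{source} if no edge points to it. In expectation, a vertex born at time $u$ is the oldest vertex of at most $u^{-s\g-o(1)}$ copies of a given connected graph with $s$ sources.
\item Gluing graphs together creates no new sources. Hence the same estimate controls pairs, triples and quadruples of overlapping copies, with no need to know how they overlap. Their expected numbers bound all error terms in Stein's method.
\item Discarding the oldest vertices makes up for the missing fourth moment. The computation is the classical truncation at level $\sqrt n$ for sums of independent variables.
\end{enumerate}
We quote only two textbook facts: the Mecke formula and the derivative bounds for the solution of Stein's equation. Since the shape of the subgraph enters only through its number of sources, we obtain a CLT for general connected subgraphs at no extra cost.

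Several ingredients have precedents. The first step extends expectation bounds for cliques \cite{hj} and for trees \cite[Proposition 2.1]{ho}; see \cite{gs} for expected subgraph counts in non-spatial preferential attachment. Hirsch, Jahnel and Juh\'asz \cite{hjj} discard low marks before applying a Malliavin--Stein bound to edge counts in a related hypergraph model. The version of Stein's method that we use is the size-bias coupling of \cite{brs,gr}. Error bounds in terms of up to four overlapping copies go back to \cite{bkr} for Erd\H os--R\'enyi graphs, and analogous bounds for Poisson $U$-statistics are in \cite{rs,lpst}. For the covariance asymptotics we borrow from \cite{hlo} the device of viewing a clique from its youngest vertex. What we add is the estimate for arbitrary graphs, in a form that survives gluing, and the observation that it suffices.

Section \ref{sec:model} states the results, and Section \ref{sec:outline} deduces them from three propositions. These are proved in Sections \ref{sec:mom} and \ref{sec:bias}. The Appendix records standard facts on Stein's method and shows that the logarithm mentioned in the abstract is necessary.

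\section{Model and main results}
\label{sec:model}

We work in the setting of \cite{hlo}. Fix $\beta>0$ and $0<\g<1$. For $n\ge1$, let $\T_n$ be the circle of length $n$, represented by $[-n/2,n/2)$, and let $\PP_n$ be a unit-intensity Poisson process on $\TT_n:=\T_n\times(0,1]$. A point $(x,u)$ has \emph{location} $x$ and \emph{mark} $u$; the lower the mark, the older the point. The ADRCM is the directed graph on $\PP_n$ in which
\[
(y,v)\to(x,u)\quad\text{if and only if}\quad u<v\ \text{ and }\ \mathsf{dist}(x,y)\le\rho(u,v):=\beta u^{-\g}v^{\g-1}.
\]
Note that $\rho$ decreases in both arguments and that $\rho\ge\beta$. The model on the line $\R$ is defined by the same rule.

We write $|A|$ for the volume of a set and $\|\cdot\|$ for the sum of the absolute values of the entries of a vector or matrix. We also put $\|W\|_2:=\E[\|W\|^2]^{1/2}$ and $\widetilde F:=(F-\E F)/\sqrt{\Var(F)}$. The distances $\dW(X,Y)$ and $d_3(X,Y)$ are suprema of $|\E h(X)-\E h(Y)|$. For $\dW$, the supremum is over all $1$-Lipschitz $h\colon\R\to\R$. For $d_3$, as in \cite{tr2}, it is over all $C^3$ functions whose partial derivatives of orders two and three are bounded by $1$. Constants $c,C\in(0,\infty)$ may change from line to line. They depend only on the fixed parameters and graphs, and never on $n$.

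\subsection{CLT for clique counts}
Let $\CC_{n,k}$ be the number of $k$-cliques. An \emph{overlap} is an ordered pair $(K,K')$ of a $k$-clique and a $k'$-clique with at least one common vertex. The \emph{density} of a translation-invariant class of overlaps is the expected number of its members for which the oldest vertex of $K$ is located in $[-1/2,1/2)$. Let $\sigma_{k,k'}$ be the density of all overlaps in the model on $\R$. This is the constant from \cite{hlo}, where it is split into two integrals according to whether $K$ and $K'$ have the same oldest vertex. Finally, put
\[
\zeta(\g):=(1-\g)\wedge\frac{1-2\g}{\g},\qquad \g_*:=\frac{3-\sqrt5}2,\qquad
\delta_n:=\begin{cases}n^{-\zeta(\g)}&\text{if }\g\ne\g_*,\\ n^{-\zeta(\g)}\log n&\text{if }\g=\g_*.\end{cases}
\]
The value $\g_*$ is the one at which the two terms in $\zeta(\g)$ agree.

\begin{theorem}
\label{thm:cliq}
Let $0<\g<1/2$ and $k_0\ge1$, and let $\eta\in(1,2]$ satisfy $2\eta\g<1$.
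\begin{enumerate}
\item {\bf Univariate CLT.} For $k\le k_0$, we have $0<\sigma_{k,k}<\infty$,
\[
\dW\big(\widetilde{\CC_{n,k}},\NN(0,1)\big)\in O(n^{-(\eta-1)/2})\quad\text{and}\quad\big|n^{-1}\Var(\CC_{n,k})-\sigma_{k,k}\big|\in O(n^{2\g-1}).
\]
\item {\bf Multivariate CLT.} For $k,k'\le k_0$,
\begin{equation}
\label{eq:covrate}
\big|n^{-1}\Cov(\CC_{n,k},\CC_{n,k'})-\sigma_{k,k'}\big|\in O(\delta_n).
\end{equation}
The matrices $\Sigma:=(\sigma_{k,k'})$ and $\widetilde\Sigma:=(\sigma_{k,k'}/\sqrt{\sigma_{k,k}\sigma_{k',k'}})$ are positive semi-definite, and
\[
d_3\Big(\Big(\frac{\CC_{n,k}-\E\CC_{n,k}}{\sqrt n}\Big)_{k\le k_0},\NN(0,\Sigma)\Big)+d_3\Big(\big(\widetilde{\CC_{n,k}}\big)_{k\le k_0},\NN(0,\widetilde\Sigma)\Big)\in O(n^{-(\eta-1)/2}).
\]
In particular, both vectors converge in law.
\end{enumerate}
\end{theorem}

This is the clique theorem of \cite{hlo}, without its additional hypotheses $\eta<2$ and $\eta(1-\g)<1$, and with two necessary corrections. First, the unit-variance vector is compared there with $\NN(0,\Sigma)$. Either the vector or the matrix must be rescaled, and we prove both versions. Second, \eqref{eq:covrate} is stated there without the logarithm at $\g=\g_*$. Appendix \ref{app:log} shows that this is false for $k=k'=2$. None of the other rates is affected.

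\subsection{CLT for subtree counts}
Let $\mathsf T$ be a finite rooted tree with all edges directed towards the root. Its \emph{leaves} are the vertices without children. Let $\mathcal T_{n,\mathsf T}$ be the number of injective homomorphisms from $\mathsf T$ into the ADRCM.

\begin{theorem}
\label{thm:tree}
Suppose that $\mathsf T$ has $\ell$ leaves and $0<\g<1/(2\ell)$. Then $cn\le\Var(\mathcal T_{n,\mathsf T})\le Cn$, and $\widetilde{\mathcal T_{n,\mathsf T}}$ converges in law to $\NN(0,1)$. Moreover, $\dW(\widetilde{\mathcal T_{n,\mathsf T}},\NN(0,1))\in O(n^{-(\eta-1)/2})$ for every $\eta\in(1,2]$ with $2\eta\ell\g<1$.
\end{theorem}

Apart from the rate, which is new, this is the subtree theorem of \cite{hlo}.

\subsection{CLT for general subgraph counts}
A \emph{pattern} is a directed graph $H$ on $\{1,\dots,m\}$ that has no directed cycle and is connected when directions are ignored. Every pattern has at least one source. A \emph{copy} of $H$ is a tuple $\bp=(p_1,\dots,p_m)$ of distinct points of $\TT_n$ such that $p_i\to p_j$ for each edge $i\to j$ of $H$. Let $A_n(H)$ be the set of all copies, and let $N_{n,H}$ be the number of copies whose points all belong to $\PP_n$.

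\begin{theorem}
\label{thm:gen}
Let $H_1,\dots,H_{k_0}$ be patterns with at most $\ell$ sources each, and let $\eta\in(1,2]$ satisfy $2\eta\ell\g<1$. Then, for all $n\ge1$ and $i\le k_0$,
\[
cn\le\Var(N_{n,H_i})\le Cn\quad\text{and}\quad\dW\big(\widetilde{N_{n,H_i}},\NN(0,1)\big)\le Cn^{-(\eta-1)/2}.
\]
Moreover, let $W_i:=(N_{n,H_i}-\E N_{n,H_i})/b_i$, where $b_i^2$ is either $n$ or $\Var(N_{n,H_i})$. Then, for every positive semi-definite matrix $\Lambda$,
\[
d_3\big(W,\NN(0,\Lambda)\big)\le C\big(n^{-(\eta-1)/2}+\|\Cov(W)-\Lambda\|\big).
\]
\end{theorem}

We do not claim that the range $\g<1/(2\ell)$ is optimal for every pattern.

\section{Proof outline}
\label{sec:outline}
This section states the auxiliary results and derives the three theorems from them.

\subsection{General subgraph counts}
Fix $H_1,\dots,H_{k_0}$ as in Theorem \ref{thm:gen}. An \emph{$r$-chain} is a sequence of $r$ copies of patterns from this list, each labelled with the index of its pattern, in which consecutive copies have a point in common. Repetitions are allowed. For a Borel set $I\subseteq(0,1]$, let $M_r(I)$ be the expected number of $r$-chains in $\PP_n$ whose lowest mark belongs to $I$.

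\begin{proposition}[Expected number of chains]
\label{pr:chain}
Let $\alpha>\ell\g$ and $r\in\{2,3,4\}$. Then, uniformly in $I$,
\[
M_r(I)\le Cn\int_Iu^{-r\alpha}\dd u.
\]
\end{proposition}

Let $\FF$ be the class of $C^2$ functions on $\R^{k_0}$ whose partial derivatives of orders one and two are bounded by $1$. For a centered square-integrable vector $W$ and a positive semi-definite matrix $\Lambda$, define
\[
\Delta(W,\Lambda):=\max_{i\le k_0}\,\sup_{f\in\FF}\Big|\E\Big[W_if(W)-\sum_{j\le k_0}\Lambda_{ij}\partial_jf(W)\Big]\Big|.
\]
The following properties of $\Delta$ are standard; proofs are in Appendix \ref{app:stein}.

\begin{lemma}[Stein's method]
\label{lem:stein}
Let $W$ and $V$ be centered square-integrable random vectors in $\R^{k_0}$.
\begin{enumerate}
\item[$(i)$] We have $d_3(W,\NN(0,\Lambda))\le\frac{k_0}2\Delta(W,\Lambda)$. If $k_0=1$, then also $\dW(W,\NN(0,1))\le2\Delta(W,1)$.
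\item[$(ii)$] With $C$ depending only on $k_0$ and on an upper bound for $\|W\|_2+\|V\|_2$,
\[
\Delta(W,\Lambda)\le\Delta(V,\Cov(V))+C\|W-V\|_2+\|\Cov(W)-\Lambda\|.
\]
\end{enumerate}
\end{lemma}

For subgraph counts, both the variance and $\Delta$ are controlled by chains. Let $F_i^I$ be the number of copies of $H_i$ in $\PP_n$ whose lowest mark belongs to $I$.

\begin{proposition}[Size-bias bound]
\label{pr:bias}
Let $I\subseteq(0,1]$ be a Borel set.
\begin{enumerate}
\item[$(i)$] We have $\E F_i^I\le\Var(F_i^I)\le M_2(I)$.
\item[$(ii)$] If $V_i:=(F_i^I-\E F_i^I)/b_i$, where $b_1,\dots,b_{k_0}\ge b>0$, then
\[
\Delta(V,\Cov(V))\le k_0b^{-2}\sqrt{M_4(I)}+b^{-3}M_3(I).
\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Choose $\alpha$ with $\ell\g<\alpha<1/(2\eta)$, so that $\int_0^1u^{-2\eta\alpha}\dd u<\infty$. The two propositions with $I=(0,1]$ give
\[
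|A_n(H_i)|=\E N_{n,H_i}\le\Var(N_{n,H_i})\le Cn.
\]
Order the $m$ vertices of $H_i$ so that every edge points backwards. Since $\rho\ge\beta$, we obtain a copy whenever the marks increase in this order and all locations are within $(\beta\wedge1)/2$ of the first one. Hence $|A_n(H_i)|\ge n(\beta\wedge1)^{m-1}/m!$. This proves the variance bounds, and shows that $b_i\ge c\sqrt n$ and $\|W\|_2\le C$.

Now take $I:=\{u\in(0,1]\colon u^{-\alpha}\le\sqrt n\}$. Then
\[
u^{-2\alpha}\le n^{1-\eta}u^{-2\eta\alpha}\ \text{ on }I^c,\qquad
u^{-3\alpha}\le n^{1-\eta/2}u^{-(1+\eta)\alpha}\ \text{ on }I,\qquad
u^{-4\alpha}\le n^{2-\eta}u^{-2\eta\alpha}\ \text{ on }I.
\]
As $1+\eta\le2\eta$, Proposition \ref{pr:chain} yields
\[
M_2(I^c)\le Cn^{2-\eta},\qquad M_3(I)\le Cn^{2-\eta/2},\qquad M_4(I)\le Cn^{3-\eta}.
\]
Let $V$ be as in Proposition \ref{pr:bias}. Since $N_{n,H_i}-F_i^I=F_i^{I^c}$, that proposition gives
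\[
\|W-V\|_2+\Delta(V,\Cov(V))\le C\bigg(\frac{\sqrt{M_2(I^c)}}{n^{1/2}}+\frac{\sqrt{M_4(I)}}{n}+\frac{M_3(I)}{n^{3/2}}\bigg)\le Cn^{-(\eta-1)/2}.
\]
The bound on $d_3$ now follows from Lemma \ref{lem:stein}. So does the bound on $\dW$, on taking a single pattern, $b_1^2=\Var(N_{n,H_1})$ and $\Lambda=1$.
\end{proof}

\subsection{Subtree and clique counts}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
The tree $\mathsf T$ is a pattern whose sources are its leaves, and $\mathcal T_{n,\mathsf T}=N_{n,\mathsf T}$. Since $2\ell\g<1$, an admissible $\eta$ exists, and Theorem \ref{thm:gen} applies.
\end{proof}

For cliques, it remains to compare the circle with the line.

\begin{proposition}[Covariance asymptotics]
\label{pr:cov}
Let $0<\g<1/2$ and $k,k'\ge1$. Then $\sigma_{k,k'}<\infty$, and \eqref{eq:covrate} holds.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:cliq}]
Let $H_k$ be the pattern on $\{1,\dots,k\}$ with an edge $i\to j$ whenever $i>j$. It has one source. Almost surely all marks are distinct, and then $\CC_{n,k}=N_{n,H_k}$. Thus Theorem \ref{thm:gen} applies with $\ell=1$. By Proposition \ref{pr:cov} and the variance lower bound, $\sigma_{k,k}>0$. Consequently, the covariance matrices of the two normalized vectors are within $O(\delta_n)$ of $\Sigma$ and $\widetilde\Sigma$, respectively, and these limits are positive semi-definite. Finally, $\zeta(\g)>1-2\g$ and $\zeta(\g)>(\eta-1)/2$, because $(\eta-1)/2\le\frac12\wedge\frac{1-2\g}{4\g}$. Hence $\delta_n$ is in both $O(n^{2\g-1})$ and $O(n^{-(\eta-1)/2})$, and all assertions follow.
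\end{proof}

\section{Mean bounds and covariance asymptotics}
\label{sec:mom}

Let $A$ be a measurable set of $m$-tuples of distinct points of $\TT_n$, and let $N(A)$ be the number of its elements with all points in $\PP_n$. The Mecke formula \cite[Theorem 4.4]{lp} states that, for measurable $g\ge0$,
\begin{equation}
\label{eq:mecke}
\E\sum_{\bp\in A\cap\PP_n^m}g(\bp,\PP_n)=\int_A\E\,g(\bp,\PP_n\cup\bp)\dd\bp.
\end{equation}
It holds on the line as well. In particular, $\E N(A)=|A|$.

For a functional $G$ of $\PP_n$, put $D_\bp G:=G(\PP_n\cup\bp)-G(\PP_n)$. All functionals of $\PP_n$ below are bounded by a polynomial in the number of points, so they have all moments. Subtracting $|A|\,\E G$ from \eqref{eq:mecke} with $g=G$ gives
\begin{equation}
\label{eq:bias}
\Cov(N(A),G)=\int_A\E[D_\bp G]\dd\bp.
\end{equation}
If $B$ is a second set of tuples, then almost surely $D_\bp N(B)$ counts the elements of $B$ that lie in $\PP_n\cup\bp$ and meet $\bp$. Reading \eqref{eq:mecke} from right to left, we get
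\begin{equation}
\label{eq:cov}
\Cov(N(A),N(B))=\E\,\#\{(\bp,\bq)\in A\times B\colon\text{$\bp$ and $\bq$ lie in $\PP_n$ and have a common point}\}.
\end{equation}

\subsection{Proof of Proposition \ref{pr:chain}}
Write $\low(\bp)$ for the lowest mark in $\bp$. The next lemma is the main estimate of the paper.

\begin{lemma}[Expected number of copies]
\label{lem:count}
Let $H$ be a pattern with $s$ sources, and let $a>\g$. There is a constant $C$ such that, for all $n\ge1$ and all measurable $\phi\ge0$,
\[
\int_{A_n(H)}\phi(\low(\bp))\dd\bp\le Cn\int_0^1\phi(u)u^{-sa}\dd u.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{pr:chain}]
The \emph{type} of a chain records which patterns it uses and which of its coordinates coincide. There are finitely many types. Given a type that occurs, form a directed graph $H$ from the $r$ patterns by identifying the coinciding vertices and merging repeated edges. Chains of this type correspond bijectively to copies of $H$.

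The graph $H$ is connected because consecutive copies meet. It has no directed cycle because marks decrease along edges. A vertex with an incoming edge keeps it under the identifications, so $H$ has at most $r\ell$ sources. Apply Lemma \ref{lem:count} with $a=\alpha/\ell$ and $\phi=\one_I$, and sum over the types.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
We use induction on the number of vertices. The case of one vertex is trivial. For larger $H$, it suffices to fix a vertex $o$ and to integrate over the copies in which $p_o$ has the lowest mark. We may assume that $o$ has no outgoing edge, since otherwise there is no such copy.

Delete $o$. The components $G_1,\dots,G_t$ of the remaining graph are patterns. Since $H$ is connected, each $G_i$ has a vertex $j_i$ with $j_i\to o$. Thus $o$ is not a source of $H$, and its deletion changes no in-degree. So the numbers $s_i\ge1$ of sources of the $G_i$ add up to $s$.

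Given $p_o=(x,u)$, the other coordinates range over a set of volume at most $\prod_ig_i(x,u)$, where
\[
g_i(x,u):=\big|\{\bq\in A_n(G_i)\colon\low(\bq)\ge u,\ q_{j_i}\to(x,u)\}\big|.
\]
By translation invariance, $g_i(x,u)$ equals its average over $x\in\T_n$. For fixed $\bq$, the set of $x$ with $q_{j_i}\to(x,u)$ has length at most $2\rho(u,\low(\bq))$, because $\rho$ is decreasing. Hence, by Fubini's theorem and the induction hypothesis,
\[
g_i(x,u)\le\frac2n\int_{A_n(G_i)}\one\{\low(\bq)\ge u\}\,\rho(u,\low(\bq))\dd\bq\le Cu^{-\g}\int_u^1v^{\g-1-s_ia}\dd v\le Cu^{-s_ia},
\]
where the last step uses $s_ia>\g$. Therefore $\prod_ig_i(x,u)\le Cu^{-sa}$. Multiplying by $\phi(u)$ and integrating over $(x,u)$ completes the induction.
\end{proof}

\subsection{Proof of Proposition \ref{pr:cov}}
The rate $\delta_n$ comes from a single integral. For $0<t<1$, let
\[
J(t):=\int_0^1\int_0^wu^{-2\g}w^{\g-1}\one\{u^\g w^{1-\g}<t\}\dd u\dd w.
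\]
The variable $u$ runs up to $w$ if $w\le t$, and up to $(tw^{\g-1})^{1/\g}$ otherwise. With $\zeta_1:=1-\g$ and $\zeta_2:=(1-2\g)/\g$, this gives
\begin{equation}
\label{eq:J}
(1-2\g)J(t)=\frac{t^{\zeta_1}}{\zeta_1}+t^{\zeta_2}\int_t^1w^{\zeta_1-\zeta_2-1}\dd w.
\end{equation}
Thus, for every fixed $c>0$, the quantity $J(c/n)$ has exact order $\delta_n$ as $n\to\infty$.

\begin{proof}[Proof of Proposition \ref{pr:cov}]
By \eqref{eq:cov} and translation invariance, $n^{-1}\Cov(\CC_{n,k},\CC_{n,k'})$ is the density of overlaps on $\T_n$. Let $n>10\vee20\beta$. Call an overlap \emph{long} if $K$ or $K'$ has an edge of length greater than $n/10$, and \emph{short} otherwise. A short overlap with a vertex located in $[-1/2,1/2)$ is located entirely in $[-n/4,n/4]$, where the metrics of $\T_n$ and $\R$ agree. So short overlaps have the same finite density in both models. It remains to show that long overlaps have density $O(\delta_n)$ in each.

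List the vertices of each clique by age, and fix which vertices of $K$ and $K'$ coincide; there are finitely many choices. By \eqref{eq:mecke}, the density is then the volume of a translation-invariant set of tuples, with one location restricted to a unit interval. This volume does not depend on which location is restricted. Hence the two cliques play symmetric roles, and we may assume that the long edge belongs to $K$.

Let $u$ and $w$ be the lowest and highest marks in $K$. Every vertex of $K$ is within distance $\rho(u,w)$ of the youngest one. Therefore $2\rho(u,w)>n/10$, that is, $u^\g w^{1-\g}<20\beta/n$. Next, for any point $p$ with mark $v$, integrating $2\rho$ gives
\begin{equation}
\label{eq:nbh}
|\{q\colon p\to q\}|\le\frac{2\beta}{1-\g}\qquad\text{and}\qquad|\{q\colon q\to p\}|\le\frac{2\beta}\g(v^{-\g}-1),
\end{equation}
with equality on the line. The youngest vertex of a clique points to all the others. Using \eqref{eq:nbh}, we integrate out the vertices in the following order.
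\begin{enumerate}
\item The vertices of $K'\setminus K$, other than the youngest vertex of $K'$, contribute at most $C$.
\item The youngest vertex of $K'$ either belongs to $K$ or points to a vertex of $K$. In both cases it contributes at most $Cu^{-\g}$.
\item The vertices of $K$, other than the oldest and the youngest, contribute at most $C$.
\item The locations of these last two vertices contribute at most $2\rho(u,w)$.
\end{enumerate}
The product is at most $Cu^{-2\g}w^{\g-1}$. So the density of long overlaps is at most $CJ(20\beta/n)\in O(\delta_n)$.
\end{proof}

\section{Proof of Proposition \ref{pr:bias} -- the size-bias bound}
\label{sec:bias}

Write $F_i:=F_i^I=N(A_i)$, where $A_i:=\{\bp\in A_n(H_i)\colon\low(\bp)\in I\}$. Any chain made of elements of the sets $A_i$ has its lowest mark in $I$.

\begin{proof}[Proof of part $(i)$]
Apply \eqref{eq:cov} with $A=B=A_i$. Every pair counted there is a $2$-chain, and the diagonal pairs $(\bp,\bp)$ alone contribute $\E F_i$.
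\end{proof}

\begin{proof}[Proof of part $(ii)$]
Fix $i\le k_0$ and $f\in\FF$, and put $S_j:=\int_{A_i}D_\bp F_j\dd\bp$. By \eqref{eq:bias} and Taylor's formula,
\[
\E[V_if(V)]=\frac1{b_i}\int_{A_i}\E\big[f(V+D_\bp V)-f(V)\big]\dd\bp=\sum_{j\le k_0}\frac{\E[S_j\,\partial_jf(V)]}{b_ib_j}+R,
\]
where
\[
|R|\le b^{-3}\int_{A_i}\E\Big[\Big(\sum_{j\le k_0}D_\bp F_j\Big)^2\Big]\dd\bp.
\]
The square counts pairs of copies $\bq,\bq'$ in $\PP_n\cup\bp$ that both meet $\bp$. Then $(\bq,\bp,\bq')$ is a $3$-chain, so \eqref{eq:mecke} gives $|R|\le b^{-3}M_3(I)$. Moreover, $\E S_j=b_ib_j\Cov(V_i,V_j)$ by \eqref{eq:bias}. Since $|\partial_jf|\le1$, it follows that
\[
\Big|\E\Big[V_if(V)-\sum_{j\le k_0}\Cov(V_i,V_j)\partial_jf(V)\Big]\Big|\le b^{-2}\sum_{j\le k_0}\sqrt{\Var(S_j)}+b^{-3}M_3(I).
\]
It remains to show that
\begin{equation}
\label{eq:varS}
\Var(S_j)=\int_{A_i}\int_{A_i}\Cov(D_\bp F_j,D_{\bp'}F_j)\dd\bp\dd\bp'\le M_4(I).
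\end{equation}

Fix $\bp$ and $\bp'$. Sort the copies counted by $D_\bp F_j$ according to which of their coordinates equal which points of $\bp$. In each class, the remaining coordinates, if there are any, form a tuple of Poisson points in a deterministic set. Thus $D_\bp F_j$ is a constant plus a finite sum of variables of the form $N(B)$, and so is $D_{\bp'}F_j$. By \eqref{eq:cov} and bilinearity, their covariance is the expected number of pairs $(\bq,\bq')$ that share a point of $\PP_n$, where $\bq$ is counted by $D_\bp F_j$ and $\bq'$ by $D_{\bp'}F_j$. For each such pair, $(\bp,\bq,\bq',\bp')$ is a $4$-chain in $\PP_n\cup\bp\cup\bp'$. Applying \eqref{eq:mecke} to the concatenated tuple $(\bp,\bp')$, whose points are distinct almost everywhere, proves \eqref{eq:varS}.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:stein}}
\label{app:stein}

\begin{proof}[Proof of part $(i)$]
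For $d_3$ we use Gaussian interpolation, as in \cite{pz}. Let $h$ be a test function, and let $Z\sim\NN(0,\Lambda)$ be independent of $W$. Put
\[
\psi(t):=\E\,h\big(\sqrt t\,W+\sqrt{1-t}\,Z\big)\quad\text{and}\quad f_{i,t}(x):=t^{-1/2}\,\E\,\partial_ih\big(\sqrt t\,x+\sqrt{1-t}\,Z\big).
\]
Then $f_{i,t}\in\FF$ for $0<t<1$. Since $\nabla h$ grows at most linearly, $\psi$ is continuous on $[0,1]$ and differentiable on $(0,1)$. Gaussian integration by parts in $Z$ gives
\[
\psi'(t)=\frac12\sum_{i\le k_0}\E\Big[W_if_{i,t}(W)-\sum_{j\le k_0}\Lambda_{ij}\partial_jf_{i,t}(W)\Big].
\]
Hence $|\psi(1)-\psi(0)|\le\frac{k_0}2\Delta(W,\Lambda)$.

For $\dW$, by uniform approximation it suffices to consider $h\in C^1$ with $|h'|\le1$. Let $Z\sim\NN(0,1)$. The bounded solution of Stein's equation $f'(x)-xf(x)=h(x)-\E h(Z)$ is then $C^2$, and it satisfies $|f'|\le\sqrt{2/\pi}$ and $|f''|\le2$ by \cite[Lemma 2.4]{cgs}. So $f/2\in\FF$, and $|\E h(W)-\E h(Z)|\le2\Delta(W,1)$.
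\end{proof}

\begin{proof}[Proof of part $(ii)$]
Let $f\in\FF$. As both vectors are centered, we may assume that $f(0)=0$, so that $|f(x)|\le\|x\|$. Then $|W_if(W)-V_if(V)|$ and $|W_iW_j-V_iV_j|$ are both at most $\|W-V\|(\|W\|+\|V\|)$, while $|\partial_jf(W)-\partial_jf(V)|\le\|W-V\|$. By the Cauchy--Schwarz inequality, all three have expectation at most $C\|W-V\|_2$. In the definition of $\Delta(W,\Lambda)$, first replace $\Lambda$ by $\Cov(V)$, which costs at most $\|\Cov(W)-\Lambda\|+C\|W-V\|_2$. Then replace $W$ by $V$, which costs at most $C\|W-V\|_2$.
\end{proof}

\section{Sharpness of the covariance rate}
\label{app:log}

This appendix is not used in the proofs above. It shows that $\delta_n$ is the exact order in \eqref{eq:covrate} for edge counts. In particular, the logarithm at $\g=\g_*$ cannot be removed.

\begin{proposition}
Let $0<\g<1/2$. Then $\sigma_{2,2}-n^{-1}\Var(\CC_{n,2})\ge c\delta_n$ for all large $n$.
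\end{proposition}

\begin{proof}
A vertex with mark $u$ has a Poisson degree with mean $\lambda_n(u):=\int_0^1\big(n\wedge2\rho(u\wedge w,u\vee w)\big)\dd w$, where $n=\infty$ stands for the line. An overlap of two edges consists either of two distinct edges at a common vertex or of one edge taken twice. So the density of overlaps is $\int_0^1(\lambda_n^2+\lambda_n/2)\dd u$. By the equality case of \eqref{eq:nbh}, we have $\lambda_\infty(u)\ge2\beta u^{-\g}$. Also,
\[
\lambda_\infty(u)-\lambda_n(u)\ge\int_u^1\rho(u,w)\one\{\rho(u,w)>n\}\dd w.
\]
Therefore, for $n>\beta$,
\[
\sigma_{2,2}-n^{-1}\Var(\CC_{n,2})\ge\int_0^1\lambda_\infty(\lambda_\infty-\lambda_n)\dd u\ge2\beta^2J(\beta/n),
\]
and the claim follows from \eqref{eq:J}.
\end{proof}

\end{document}
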